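# Vanishing rectangular permanents are of Scott type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex $n\times m$ matrix without zero entries can have all its $n\times n$ subpermanents equal to zero only if $m\le 2n-2$. We classify the nondegenerate extremal matrices for all large $n$. Up to scaling of rows and columns, they are the Scott-type matrices $(1/(x_i-y_j))$ in which the $x_i$ are the poles and the $y_j$ the critical points of a rational function of degree $n$. For every $n\ge3$, these matrices are dense in an irreducible component of the variety of vanishing maximal permanents, of dimension $5n-7$. We deduce a converse to the Bethe ansatz for the Gaudin model.

**Résumé.** Pour $n$ assez grand, toute matrice non dégénérée de format $n\times(2n-2)$ dont les permanents maximaux sont nuls est de type Scott. Ses nœuds sont les pôles et les points critiques d'une fraction rationnelle de degré $n$.

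## 1. Introduction

Scott's identity of 1881 [12] evaluates the permanent of $(1/(x_i-y_j))$ when the $x_i$ are the zeroes of $x^n-1$ and the $y_j$ those of $y^n+1$. For even $n$ the value is zero. Han and Krattenthaler [8] extended the subject to rectangular matrices of this shape and found many further evaluations, several of them again zero. Their method rests on Borchardt's identity, so the shape of the matrix is assumed from the outset. We show that the vanishing of permanents can *force* this shape. The problem is the following.

> *Determine the widest matrices with $n$ rows, in general position, all of whose $n\times n$ subpermanents vanish.*

Matrices with vanishing maximal permanents arise from the polynomial method of Alon and Tarsi [1]; see Yu [15]. The minimal primes of permanental ideals were determined by Laubenbacher and Swanson [10] for order 2 and by Kirkup [9] for order 3. For higher orders, codimensions are studied in [3]. Kirkup also showed that an $n\times(2n-1)$ matrix with vanishing maximal permanents has a zero entry. The extremal width is therefore $2n-2$, where one has $\binom{2n-2}{n}$ equations in only $n(2n-2)$ unknowns.

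All our matrices are complex. We call a matrix with $n$ rows *nondegenerate* if its minors of all orders and its subpermanents of order $n-1$ are nonzero. A *Cauchy matrix* is a matrix $(r_is_j/(x_i-y_j))$ with $r_is_j\ne0$ and with all the nodes $x_i,y_j$ distinct. We call it *critical* if it has $2n-2$ columns and the $y_j$ are the zeroes of $f'$, where

$$f(y)=\sum_{i=1}^n\frac{c_i}{x_i-y},\qquad c_1\cdots c_n\neq0 .$$

**Theorem 1.** *There is an integer $n_0$ with the following property. For $n\ge n_0$, all maximal permanents of a nondegenerate $n\times(2n-2)$ matrix vanish if and only if it is a critical Cauchy matrix.*

**Theorem 2.** *Let $n\ge3$. The closure $Z_n$ of the set of critical Cauchy matrices is an irreducible component of the scheme defined by the maximal permanents of an $n\times(2n-2)$ matrix. It is generically reduced, it has dimension $5n-7$, and its general member is nondegenerate.*

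Thus, for $n\ge n_0$, exactly one minimal prime of this permanental ideal contains no minor and no subpermanent of order $n-1$. Scott's zero comes from a point of $Z_n$. Indeed, for even $n$ the zeroes of $y^n+1$ are critical points of $y^{n/2}/(y^n-1)$.

Theorem 1 has two limitations. The constant $n_0$ comes from a theorem of Yamanoi and is not computed here, so small values of $n$ are left open. We also do not know whether the hypothesis on the subpermanents of order $n-1$ can be dropped.

The "if" part of Theorem 1 follows at once from Borchardt's identity. For the converse, Section 2 converts the vanishing of the permanents into a duality between minors. This leads to two cases, treated in Sections 3 and 4. Theorem 2 is proved in Section 5, and Section 6 contains the application to Bethe vectors and a closed form evaluation.

## 2. The general theory

We use three known theorems. For the first see [4], for the second [7, Ch. 4, §3], and for the third [14, Theorem 2], which we state for the projective line only.

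**Theorem (Borchardt).** *For square matrices,*
$$\det\Big(\frac1{(x_i-y_j)^2}\Big)=\det\Big(\frac1{x_i-y_j}\Big)\operatorname{per}\Big(\frac1{x_i-y_j}\Big).$$

**Theorem (Castelnuovo).** *Let $r\ge2$. If at least $2r+3$ points of $\mathbb P^r$ in linearly general position impose at most $2r+1$ conditions on quadrics, then they lie on a rational normal curve.*

**Theorem (Yamanoi).** *Let $q\ge3$ and $\varepsilon>0$. There is a constant $C(q,\varepsilon)$ such that any pairwise distinct rational functions $\psi,g_1,\dots,g_q$ satisfy*
$$(q-2-\varepsilon)\deg\psi\le\sum_{i=1}^q\#\{z\in\mathbb P^1:\psi(z)=g_i(z)\}+C(q,\varepsilon)\big(1+\max_i\deg g_i\big).$$

For an $n\times m$ matrix $A=(a_{ij})$, we write $a_i$ for the rows, $A_j$ for the columns, and $A_\mu$ for the submatrix with column set $\mu$. We put $a_i^\mu=\prod_{j\in\mu}a_{ij}$, and $\bar\mu$ is the complement of $\mu$. Vectors in $\mathbb C^m$ are multiplied and inverted entrywise, and $\perp$ refers to the bilinear form $\sum_j u_jv_j$.

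Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$. All minors of $A$ are nonzero exactly when the points $e_1,\dots,e_n,A_1,\dots,A_m$ of $\mathbb P^{n-1}$ are in linearly general position. The following lemma is classical.

**Lemma 3.** *Let $n,m\ge2$, and suppose that all minors of $A$ are nonzero. The following are equivalent:*

1. *$A$ is a Cauchy matrix;*
2. *the matrix $(1/a_{ij})$ has rank 2;*
3. *the points $e_i$ and $A_j$ lie on a rational normal curve.*

*Proof.* Condition 2 says that $1/a_{ij}=\det(\xi_i,\eta_j)$ with $\xi_i,\eta_j\in\mathbb C^2$. These vectors are pairwise nonproportional, and choosing an affine coordinate on $\mathbb P^1$ gives condition 1. The converse is clear. Conditions 1 and 3 are equivalent because the rational normal curves through $e_1,\dots,e_n$ are the curves $y\mapsto(r_i/(x_i-y))_i$. ∎

**Lemma 4.** *All maximal permanents of an $n\times(2n-2)$ Cauchy matrix vanish if and only if it is critical.*

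*Proof.* By Borchardt's theorem they vanish exactly when $(1/(x_i-y_j)^2)$ has rank less than $n$. This means that some nonzero $f=\sum_i c_i/(x_i-y)$ satisfies $f'(y_j)=0$ for all $j$. If $s$ of the $c_i$ are nonzero, then $f'$ has at most $2s-2$ zeroes. Hence $s=n$, and the $y_j$ are all the zeroes of $f'$. ∎

To prove Theorem 1, it therefore remains to show that the matrix is a Cauchy matrix.

Let $\mathcal B=\mathbb C[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$. We write $g(\mu)$ for the coefficient of $t^\mu=\prod_{j\in\mu}t_j$ in $g\in\mathcal B$. Put $\ell_i=\sum_ja_{ij}t_j$. Then $(\ell_1\cdots\ell_n)(\nu)=\operatorname{per}A_\nu$ for $|\nu|=n$. The next lemma is a standard application of $\mathfrak{sl}_2$; compare [13].

**Lemma 5.** *Let $\ell=\sum_j u_jt_j$ with all $u_j\ne0$, and let $g\neq0$ be homogeneous of degree $k$ with $\ell g=0$. Then $2k\ge m$. If $2k=m$, then*
$$g(\mu)/u^\mu=(-1)^k\,g(\bar\mu)/u^{\bar\mu}\qquad(|\mu|=k).$$

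*Proof.* After rescaling the variables we may take $u_j=1$. Identify $\mathcal B$ with the $SL_2$-module $(\mathbb C^2)^{\otimes m}$. Multiplication by $\ell$ is the raising operator, and $g$ has weight $2k-m$. A highest weight is nonnegative.

If the weight is zero, then $g$ is invariant. In particular it is fixed by the element of $SL_2$ that acts on each factor by $1\mapsto t_j$, $t_j\mapsto-1$. This element sends $t^\mu$ to $(-1)^kt^{\bar\mu}$. ∎

Applying the lemma to $\ell_1,\ell_2,\dots$ in turn recovers Kirkup's bound $m\le2n-2$.

From here to the end of Section 4, we take $n\ge5$ and $m=2n-2$, and $A$ is a nondegenerate matrix with $\ell_1\cdots\ell_n=0$. Let $V\subset\mathbb C^m$ be the row space of $A$, and let $V_i$ be the span of the rows other than $a_i$. The numbers
$$D_i(\mu)=\det(A_\mu,e_i),\qquad|\mu|=n-1,$$
are Plücker coordinates of $V_i$.

**Proposition 6.** *There is a nowhere vanishing function $\sigma$ on the $(n-1)$-sets of columns such that, for every $i$, the numbers $\sigma(\mu)D_i(\mu)$ are Plücker coordinates of $a_i^{-2}V_i^\perp$. Moreover, $\sigma(\mu)\sigma(\bar\mu)$ does not depend on $\mu$.*

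*Proof.* Let $F_i=\prod_{k\ne i}\ell_k$. Its coefficients are subpermanents of order $n-1$, so they are nonzero. For $j\notin\mu$, expansion along column $j$ gives
$$\sum_i a_{ij}F_i(\mu)=\operatorname{per}A_{\mu\cup\{j\}}=0 .$$
Thus $(F_i(\mu))_i$ is orthogonal to the $n-1$ independent columns of $A_{\bar\mu}$. It follows that
$$F_i(\mu)=\lambda(\mu)D_i(\bar\mu),$$
where $\lambda(\mu)\ne0$ is independent of $i$.

Since $\ell_iF_i=0$ and $F_i$ has degree $m/2$, Lemma 5 yields
$$\frac{\lambda(\mu)D_i(\bar\mu)}{a_i^\mu}=(-1)^{n-1}\frac{\lambda(\bar\mu)D_i(\mu)}{a_i^{\bar\mu}} .$$
Put $\epsilon(\mu)=(-1)^{\sum_{j\in\mu}j}$ and $\sigma(\mu)=\epsilon(\mu)\lambda(\bar\mu)/\lambda(\mu)$. Then
$$\frac{\epsilon(\mu)D_i(\bar\mu)}{(a_i^{\mu})^2}=\frac{(-1)^{n-1}}{a_{i1}\cdots a_{im}}\;\sigma(\mu)D_i(\mu).$$
The numbers $\epsilon(\mu)D_i(\bar\mu)$ are Plücker coordinates of $V_i^\perp$, which proves the first assertion. The second holds because $\epsilon(\mu)\epsilon(\bar\mu)$ is constant. ∎

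We shall exploit the fact that $\sigma$ does not depend on $i$. Let $\beta$ be a set of $n-3$ columns and $T=\{j,k,l,h\}$ a set of four other columns. Write $\sigma_{jk}=\sigma(\beta\cup\{j,k\})$. We call the pair $(\beta,T)$ *balanced* if
$$\sigma_{jk}\sigma_{lh}=\sigma_{jl}\sigma_{kh}=\sigma_{jh}\sigma_{kl}.$$
The complement $\beta'$ of $\beta\cup T$ also has $n-3$ elements. By the last assertion of Proposition 6,
$$(\beta,T)\text{ is balanced}\iff(\beta',T)\text{ is balanced}.\tag{1}$$

## 3. The case of an unbalanced pair

**Proposition 7.** *If some pair $(\beta,T)$ is unbalanced, then $A$ is a Cauchy matrix.*

*Proof.* We label the elements of $T$ as $1,2,3,4$ and proceed in three steps.

*Step 1. For each column $g\notin\beta\cup T$ there is $j(g)\in\{1,2,3\}$ such that $(\beta,T_g)$ is unbalanced, where $T_g=(T\cup\{g\})\setminus\{j(g)\}$.*

For $j,k\in T$ put $\tau_{jk}=\sigma_{jk}/(\sigma_{jg}\sigma_{kg})$. The quadruple $\{j,k,l,g\}$ is balanced exactly when $\tau_{jk}=\tau_{jl}=\tau_{kl}$. If this held for each of the triples $234$, $134$ and $124$, then all six $\tau_{jk}$ would be equal. In that case $T$ would be balanced.

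*Step 2. Projection from $\beta$ maps all the $e_i$ and all the columns outside $\beta$ to points of one conic.*

Call a set of $n-3$ columns with this property *conical*. The projected points lie in the projective plane of $\mathbb C^n/\operatorname{span}A_\beta$, and no three of them are collinear. On this quotient, consider the linear forms $[jk](x)=\det(A_\beta,A_j,A_k,x)$. The three line pairs $[12][34]$, $[13][24]$, $[14][23]$ satisfy, up to a scalar, only the relation
$$[12][34]-[13][24]+[14][23]=0 .$$
As $(\beta,T)$ is unbalanced, the quadratic form
$$\Theta=\sigma_{12}\sigma_{34}[12][34]-\sigma_{13}\sigma_{24}[13][24]+\sigma_{14}\sigma_{23}[14][23]$$
is therefore nonzero. It vanishes at $A_1,\dots,A_4$. By Proposition 6, the equation $\Theta(e_i)=0$ is a three-term Plücker relation for $a_i^{-2}V_i^\perp$. So $\Theta$ also vanishes at every $e_i$.

The same construction for $T_g$ gives a conic through the images of $A_g$ and of $e_1,\dots,e_n$. Since $n\ge5$, it is the same conic. Hence $\beta$ is conical.

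*Step 3. The $3n-2$ points $e_i,A_j$ lie on a rational normal curve.*

Step 2 applies to every unbalanced pair. By (1), the set $\beta'$ is conical, and so is $(\beta'\setminus\{g\})\cup\{j(g)\}$ for each $g\in\beta'$.

Take the columns indexed by $\beta'\cup\{1,2,3\}$ as a basis of $\mathbb C^n$. Let $X$ be the coordinate matrix of the remaining $2n-2$ points. All minors of $X$ are nonzero.

A conic through the three coordinate points of a plane has an equation $\alpha_1z_2z_3+\alpha_2z_1z_3+\alpha_3z_1z_2=0$. This is a linear relation among $1/z_1,1/z_2,1/z_3$. Hence the entrywise reciprocals of rows $1,2,3$ of $X$ are linearly dependent. For each $g\in\beta'$, so are the reciprocals of row $g$ and of two of the rows $1,2,3$.

Any two reciprocal rows are independent, so together they span a space of dimension 2. By Lemma 3 applied to $X$, all $3n-2$ points lie on a rational normal curve. By Lemma 3 applied to $A$, the matrix $A$ is a Cauchy matrix. ∎

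## 4. The case in which all pairs are balanced

**Lemma 8.** *If all pairs are balanced, then there is $d\in(\mathbb C^*)^m$ such that $V_i^\perp=d\,a_i^2\,V_i$ for every $i$. Equivalently,*
$$\sum_{j=1}^m d_j\,a_{ij}^2\,a_{kj}a_{lj}=0\qquad\text{whenever }k\ne i\text{ and }l\ne i.\tag{2}$$

*Proof.* Fix two columns $j,k$, and let $\alpha$ be an $(n-2)$-set avoiding them. By balance, the ratio $\sigma(\alpha\cup\{j\})/\sigma(\alpha\cup\{k\})$ is unchanged when one element of $\alpha$ is exchanged. It is therefore a number $d_{jk}$ independent of $\alpha$.

Choosing $\alpha$ to avoid $j,k,l$ gives $d_{jk}d_{kl}=d_{jl}$. Thus $d_{jk}=d_j/d_k$ for some $d$, and $\sigma(\mu)$ is a constant multiple of $d^\mu$. Proposition 6 now reads $a_i^{-2}V_i^\perp=dV_i$. ∎

In classical language [5], the projection of the columns from each $e_i$ is a self-associated set of points.

Condition (2) is preserved when rows and columns are rescaled, provided that $d$ is adjusted. Put
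$$U=V^\perp,\qquad b_i=(d\,a_i^2)^{-1},\qquad B=\operatorname{span}(b_1,\dots,b_n).$$
Then $\dim U=n-2$. Since $U\subset V_i^\perp$, we have
$$b_iU\subset V_i,\qquad\text{and hence}\qquad bU\subset V\quad(b\in B).\tag{3}$$
No two of the $b_i$ are proportional. Otherwise the ratio of two rows of $A$ would take at most two values, and a $2\times2$ minor would vanish.

**Proposition 9.** *Under condition (2), we have $\dim B\ge3$.*

*Proof.* Suppose that $\dim B=2$. Choose a basis $b,b'$ of $B$ such that $b$ has no zero entry and is proportional to no $b_i$. Put $y=b'/b$. Then $b_i$ is a multiple of $b(y-x_i)$, with distinct scalars $x_i$. After rescaling rows and columns,
$$a_{ij}^2=\frac1{y_j-x_i}.$$
The $y_j$ are distinct, since two columns that agree up to signs would give a vanishing $2\times2$ minor. Let $P(z)=\prod_i(z-x_i)$ and $W(z)=\prod_j(z-y_j)$.

Consider the symmetric $n\times n$ matrix
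$$M_{kl}(z)=\sum_j\frac{d_ja_{kj}a_{lj}}{y_j-z}.$$
It is the Gram matrix of a bilinear form on $V$. By (3), the space $d^{-1}(y-z)U$ lies in $V$, and it is in the radical of this form. Hence $M(z)$ has rank at most 2. By (2),
$$M_{kl}(x_i)=0\qquad(k,l\ne i).\tag{4}$$

With $\varphi_0(z)=\sum_jd_j/(y_j-z)$, we have $M_{kk}(z)=(\varphi_0(z)-\varphi_0(x_k))/(z-x_k)$. By (4), all the values $\varphi_0(x_k)$ are equal. Therefore
$$M_{kk}(z)=\frac{\varphi(z)}{z-x_k},\tag{5}$$
where $\varphi=\varphi_0-\varphi_0(x_1)$ has a simple pole at each $y_j$.

For $k\neq l$, let $\Delta_{kl}=M_{kk}M_{ll}-M_{kl}^2$. It is nonzero, because by (5) the product $M_{kk}M_{ll}$ is not a square in $\mathbb C(z)$. By the Cauchy–Binet formula, $W\Delta_{kl}$ is a polynomial of degree at most $2n-4$. By (4), it vanishes to order at least 2 at the $n-2$ points $x_i$ with $i\ne k,l$. Consequently
$$\Delta_{kl}=\frac{c_{kl}\,P(z)^2}{(z-x_k)^2(z-x_l)^2\,W(z)},\qquad c_{kl}\in\mathbb C^*.\tag{6}$$

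The leading $3\times3$ block of $M$ has rank 2. Its adjugate is thus a multiple of $\xi\xi^{T}$, where $\xi$ spans its kernel. The diagonal of the adjugate is $(\Delta_{23},\Delta_{13},\Delta_{12})$. By (6) we may take $\xi_k=\gamma_k(z-x_k)$ with $\gamma_k\in\mathbb C^*$.

The $3\times3$ matrix $G_{kl}=\xi_k\xi_lM_{kl}$ has zero row sums, so $2G_{12}=G_{33}-G_{11}-G_{22}$. Also $G_{kk}=\gamma_k^2(z-x_k)\varphi$ by (5). It follows that
$$\xi_1^2\xi_2^2\,\Delta_{12}=G_{11}G_{22}-G_{12}^2=\varphi^2h,$$
where $h$ is a nonzero polynomial of degree at most 2. The left side has at most simple poles at the $y_j$. So $h$ vanishes at all $2n-2$ of these points, which is impossible. ∎

**Proposition 10.** *If (2) holds and $n$ is sufficiently large, then $A$ is a Cauchy matrix.*

*Proof.* We first express the rows of $A$ by polynomials. Yamanoi's theorem then sorts the rows into at most four classes. Finally we show that there is only one class.

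*Step 1. Polynomial form.*

The columns of a generator matrix of $U$ are $2n-2$ points of $\mathbb P^{n-3}$. They are in general position, because the Plücker coordinates of $U$ are, up to sign, the maximal minors of $A$. The number of conditions that they impose on quadrics is the dimension of $U^2=\operatorname{span}\{uv:u,v\in U\}$.

By (3) we have $B\perp U^2$. Proposition 9 gives
$$\dim U^2\le2n-5=2(n-3)+1 .$$
By Castelnuovo's theorem the points lie on a rational normal curve. Let $y_1,\dots,y_m\in\mathbb C$ be their parameters, and put $W(y)=\prod_j(y-y_j)$.

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$. We identify a polynomial with its vector of values at the $y_j$. The residue theorem gives $\mathcal P_k^\perp=\mathcal P_{m-2-k}/W'$. After rescaling the columns, we therefore have
$$V=\mathcal P_{n-1},\qquad U=\mathcal P_{n-3}/W',\qquad B\subset(U^2)^\perp=W'\,\mathcal P_2 .$$
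Write $a_i=p_i$ and $b_i=W'q_i$, with $p_i\in\mathcal P_{n-1}$ and $q_i\in\mathcal P_2$. The definition of $b_i$, the inclusion (3) and the equation (2) become
$$p_i(y_j)^2q_i(y_j)=\frac1{d_jW'(y_j)},\tag{7}$$
$$q_i\,\mathcal P_{n-3}=b_iU\subset V_i,\tag{8}$$
$$\sum_j\frac{p_l(y_j)^2}{q_i(y_j)W'(y_j)}=0\qquad(l\ne i).\tag{9}$$
The zeroes of $q_i$ on $\mathbb P^1$ are the base points of the linear system $b_iU$. We choose the coordinate $y$ so that none of them is at infinity. Then every $q_i$ has degree exactly 2.

*Step 2. The products $p_i^2q_i$ take at most four values.*

By (7), each $r_i=(p_i^2q_i-p_1^2q_1)/W$ is a polynomial of degree at most 2. Put $\psi=p_1^2q_1/W$. This function has a pole at every $y_j$, so $\deg\psi\ge2n-2$. Moreover,
$$\psi+r_i=p_i^2q_i/W .$$
Thus the equation $\psi=-r_i$ has at most $(n-1)+2+1=n+2$ distinct solutions in $\mathbb P^1$.

Suppose that five of the $r_i$ are distinct. Yamanoi's theorem with $q=5$ and $\varepsilon=1/4$ gives
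$$\tfrac{11}4(2n-2)\le5(n+2)+3\,C(5,\tfrac14).$$
This fails for large $n$. We choose $n_0\ge17$ so that it fails for all $n\ge n_0$.

The rows then fall into at most four classes according to the value of $p_i^2q_i$. If $i\ne k$ lie in the same class, then $(p_i/p_k)^2=q_k/q_i$, and $p_i/p_k$ is not constant. Comparing degrees, we find
$$q_i=\kappa_i(y-x_i)^2,\qquad q_k=\kappa_k(y-x_k)^2,\qquad x_i\ne x_k,\tag{10}$$
with nonzero constants $\kappa_i,\kappa_k$.

*Step 3. There is only one class.*

Let $I$ be a largest class, so that $|I|\ge5$. By (10), the common value of $p_i^2q_i$ on $I$ is a square $P^2$ with $\deg P\le n$. For $i\in I$, the polynomial $p_i$ is a constant multiple of $P/(y-x_i)$. We have $P(x_i)=0$, and $W(x_i)\ne0$ by (7).

Suppose that some index $l$ lies outside $I$. Then
$$p_l^2q_l=P^2+W\rho_l,\qquad0\ne\rho_l\in\mathcal P_2 .\tag{11}$$
For $i\in I$, the function $p_l^2/(q_iW)$ has no residue at infinity. By (9), its residue at $x_i$ vanishes, which means that $(p_l^2/W)'(x_i)=0$.

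If $q_l(x_i)\ne0$, then (11) turns this into $(\rho_l/q_l)'(x_i)=0$. This applies to at least three indices $i\in I$, whereas $\rho_l'q_l-\rho_lq_l'$ has degree at most 2. Hence $\rho_l$ is proportional to $q_l$.

Two indices in the same class outside $I$ would therefore have proportional polynomials $q$, contrary to (10). So every class other than $I$ is a singleton, and $|I|\ge n-3$.

Since $\deg P\le n$, at least $n-6\ge3$ of the points $x_i$ with $i\in I$ are simple zeroes of $P$. Fix such an $i$. By (8), the space $V_i$ contains $(y-x_i)^2\mathcal P_{n-3}$. It also contains $p_k$ for $k\in I\setminus\{i\}$, and this polynomial has a simple zero at $x_i$. Counting dimensions,
$$V_i=(y-x_i)\mathcal P_{n-2}.$$
Hence $p_l(x_i)=0$, and (11) gives $\rho_l(x_i)=0$. Thus $\rho_l$ has three zeroes, a contradiction.

All rows therefore lie in $I$. So $a_{ij}$ equals $P(y_j)/(x_i-y_j)$ times a constant depending on $i$, and $A$ is a Cauchy matrix. ∎

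*Proof of Theorem 1.* Let $A$ be nondegenerate with vanishing maximal permanents. If some pair is unbalanced, then $A$ is a Cauchy matrix by Proposition 7. Otherwise it is a Cauchy matrix by Lemma 8 and Proposition 10. Lemma 4 shows that $A$ is critical, and it also gives the converse. ∎

## 5. The Scott component of the permanental variety

*Proof of Theorem 2.* By Lemma 4, all maximal permanents vanish on $Z_n$.

*Step 1. The variety $Z_n$ is irreducible of dimension $5n-7$.*

Fix distinct $x_1,\dots,x_n$. The map $y\mapsto((x_i-y)^{-2})_i\in\mathbb P^{n-1}$ is birational onto its image. Indeed, if $y\ne y'$ had the same image, then the Möbius function $(x-y)/(x-y')$ would take at most two values on the $n\ge3$ points $x_i$.

The critical points of $f$ form the hyperplane section of this curve with coefficients $c_i$. The monodromy group of the general hyperplane section is the full symmetric group [2, Ch. III, §1]. Hence the data $(x,[c],y,r,s)$ describing critical Cauchy matrices form an irreducible variety. Its dimension is
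$$n+(n-1)+n+(2n-2)=5n-3 .$$

The matrix determines the cross-ratios $a_{ij}a_{kl}/(a_{il}a_{kj})$, and therefore the nodes up to $PGL_2$. The nodes determine $[c]$, and they determine $(r,s)$ up to one scalar. So the fibres of the parametrization have dimension 4, as required.

*Step 2. A special point of $Z_n$.*

Let $f$ tend to $1/(y^n-1)$. The critical points of this function are $0$ and $\infty$, each of multiplicity $n-1$. After rescaling the columns, we obtain in the limit a matrix $A^0\in Z_n$. It has a set $J_0$ of $n-1$ columns equal to $(1,\dots,1)^T$ and a set $J_1$ of $n-1$ columns equal to $(\zeta^i)_i$, where $\zeta$ is a primitive $n$-th root of unity.

We have
$$\prod_{l\ne i}(s+\zeta^lt)=\sum_{k=0}^{n-1}(-\zeta^i)^ks^{n-1-k}t^k .$$
Let $\mu$ be a set of $n-1$ columns, and put $k=|\mu\cap J_1|$. The subpermanent of $A^0$ with column set $\mu$ and with row $i$ omitted is then
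$$k!\,(n-1-k)!\,(-\zeta^i)^k.\tag{12}$$
These numbers are nonzero, and so are all minors of a Cauchy matrix. As $Z_n$ is irreducible, its general member is nondegenerate.

*Step 3. The tangent space at $A^0$.*

For a tangent vector $(h_{ij})$ we use the coordinates $H_j(k)=\sum_ih_{ij}\zeta^{ik}$, $0\le k\le n-1$. Let $\nu$ be a set of $n$ columns and $k=|\nu\cap J_1|$, so that $1\le k\le n-1$. By (12), the linearization of $\operatorname{per}A_\nu=0$ is
$$\frac1k\sum_{j\in\nu\cap J_1}H_j(k-1)=\frac1{n-k}\sum_{j\in\nu\cap J_0}H_j(k).$$

Different values of $k$ involve disjoint sets of $2n-2$ unknowns. For $2\le k\le n-2$, the equations say that these unknowns are all equal, so their rank is $2n-3$. For $k=1$ and for $k=n-1$, there are $n-1$ independent equations. The tangent space thus has dimension
$$n(2n-2)-(n-3)(2n-3)-2(n-1)=5n-7 .$$

This is the dimension of $Z_n$. Hence the scheme is smooth at $A^0$ and coincides with $Z_n$ near that point. ∎

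## 6. Bethe vectors and a closed form evaluation

In Gaudin's model [6], one seeks eigenvectors in $\mathcal B=(\mathbb C^2)^{\otimes m}$ among the products of the special linear forms $\sum_jt_j/(x-y_j)$. Such a product is a highest weight vector when its parameters satisfy the Bethe equations. The link between these equations and rational functions with prescribed critical points is well known; see [11]. Theorem 1 shows that invariance alone forces the special shape of the factors.

**Corollary 11.** *Let $N\ge n_0-1$, and let $\ell_k=\sum_{j=1}^{2N}a_{kj}t_j$ for $1\le k\le N$. Suppose that the matrix $(a_{kj})$, with a row of ones appended, is nondegenerate. If $\ell_1\cdots\ell_N$ is $SL_2$-invariant, then there are distinct nodes $x_k,y_j$ and constants $r_k$ such that*
$$\ell_k=r_k\sum_{j=1}^{2N}\frac{t_j}{x_k-y_j},\qquad\sum_{j=1}^{2N}\frac1{x_k-y_j}=\sum_{l\ne k}\frac2{x_k-x_l}\qquad(1\le k\le N).$$

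*Proof.* Invariance gives $(\sum_jt_j)\,\ell_1\cdots\ell_N=0$. By Theorem 1, the enlarged matrix is a critical Cauchy matrix. Move the node of the last row to infinity by a Möbius transformation. Since that row is constant, the column factors $s_j$ become equal. This gives the form of $\ell_k$.

In the new coordinate, $f'$ is a constant multiple of $\prod_j(y-y_j)/\prod_k(y-x_k)^2$. The Bethe equations express the vanishing of its residues. ∎

We conclude by evaluating the permanent obtained when a further node is adjoined to the critical points. Following [8], we write $\operatorname{PER}(P,Q)$ for the permanent of the rectangular matrix $(1/(x_i-y_j))$ formed from the zeroes $x_i$ of $P$ and the zeroes $y_j$ of $Q$.

**Proposition 12.** *Let $P$ be monic of degree $n$ with simple zeroes, let $G$ be any polynomial prime to $P$, and let $P(u)\ne0$. Then, for every integer $k\ge1$,*
$$\operatorname{PER}\big(P,\,(y-u)^k(PG'-P'G)\big)=(-1)^n\,\frac{k(k+1)\cdots(k+n-1)}{P(u)} .$$

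*Proof.* Put $S_i=\sum_{l\ne i}1/(x_i-x_l)$. Han's formula [8, Theorem 2] states that
$$\operatorname{PER}(P,Q)=\sum_\pi\ \prod_{(i\,l)\in\pi}\frac1{(x_i-x_l)^2}\prod_{\pi(i)=i}\Big(\frac{Q'(x_i)}{Q(x_i)}-S_i\Big),$$
where $\pi$ runs over the involutions of $\{1,\dots,n\}$.

For $Q=(y-u)^k$, the right side is a polynomial $\Phi(k)$. The definition of the permanent gives
$$\Phi(k)=\frac{k(k-1)\cdots(k-n+1)}{\prod_i(x_i-u)}.$$

For $W=PG'-P'G$ we have $W'(x_i)/W(x_i)=P''(x_i)/P'(x_i)=2S_i$. Hence, for $Q=(y-u)^kW$, the weight of a fixed point is $k/(x_i-u)+S_i$. The number of fixed points of an involution has the parity of $n$. The sum is therefore $(-1)^n\Phi(-k)$, which is the stated value. ∎

For example, take $G=1$ and $k=1$. Let $x_1,\dots,x_n$ be the zeroes of $P$, let $y_1,\dots,y_{n-1}$ be the zeroes of $P'$, and let $y_n=u$. Then
$$\operatorname{per}\Big(\frac1{x_i-y_j}\Big)=\frac{(-1)^n\,n!}{P(u)} .$$
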